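\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\hat}{\widehat}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\title[The dual spaces of countable MV-algebras and $\ell$-groups]{The Priestley dual spaces of countable MV-algebras and lattice-ordered abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
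\subjclass[2020]{Primary: 06D35. Secondary: 06F15; 06F20; 06D50.}
\keywords{MV-algebra, lattice-ordered group, normal-valued group, distributive lattice, Priestley duality, N-free poset.}

\begin{document}

\begin{abstract}
We solve, in the countable case, the problem of characterizing the Priestley dual spaces of MV-algebras, or equivalently of unital lattice-ordered abelian groups. A second countable Priestley space is such a dual exactly when (1) its order omits the four-element poset $\NN$, and (2) it has a partition into chains along which every clopen upset can be moved onto a clopen downset, and vice versa. We also characterize the countable lattices that underlie an abelian $\ell$-group, extending the theorems of Mal'cev and Morel from chains to lattices. We prove that an arbitrary $\ell$-group is normal-valued if, and only if, its dual space omits $\NN$. It follows that a countable $\ell$-group is lattice-isomorphic to an abelian one if, and only if, it is normal-valued. The characterization fails in cardinality $\aleph_1$, and no Borel condition can replace it.
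\end{abstract}

\maketitle

\section{Introduction}

By Mundici's theorem \cite{Mun86}, \emph{MV-algebras} are the intervals $[0,u]$ of abelian lattice-ordered groups ($\ell$-groups, for short) with a strong unit $u$. Two spaces are naturally attached to an MV-algebra: the spectrum of its prime congruences, and the Priestley dual of its underlying distributive lattice. Gehrke, van Gool and Marra \cite{GGM} showed that the second space decomposes into chains indexed by the first. In their closing section they recorded two recognition problems, asking which spaces arise in each of the two ways. The problem for the prime spectrum has since been solved for countable algebras by Wehrung \cite{Weh19}, and in cardinality $\aleph_1$ by Plo\v{s}\v{c}ica and Wehrung \cite{PW}. In this paper we solve the problem for the Priestley dual, for all countable algebras. Equivalently, we determine which countable lattices can be made into MV-algebras.

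Earlier work on this question is of two kinds. The first equips the dual space with further relations or partial operations that encode $\oplus$ and $\neg$; see \cite{Mar90,GP07,GGM}. This line leads to the duality of Fussner, Gehrke, van Gool and Marra \cite{FGGM}, in which the MV-axioms become first-order conditions on two partial operations. Such results describe the extra structure, but they do not say which ordered spaces admit it.

The second kind of work starts from the bare order, and it gives a complete answer for countable chains. Mal'cev \cite{Mal49} found the order types of countable ordered groups, and Morel \cite{Mor65} those of countable chains with a transitive automorphism group; see also \cite{Ros}. The two lists coincide, and every type on them is realized by an abelian group. Baer asked whether every ordered group is order-isomorphic to an abelian one, and Holland, Mekler and Shelah \cite{HMS} gave a counterexample, which is necessarily uncountable. For lattices that are not chains, Conrad and Darnel \cite{CD} studied the uniqueness of the group operation. To our knowledge, no existence criterion was available.

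Our main result, Theorem~\ref{thm:main}, is the following. \emph{A second countable Priestley space is the dual of an MV-algebra if, and only if, it contains no copy of the poset $\NN$, and it can be partitioned into chains in such a way that every clopen upset is isomorphic to a clopen downset, and every clopen downset to a clopen upset, by isomorphisms that keep each point in its chain.} The isomorphisms need not be unique, need not commute, and need not be compatible with each other in any further way. In the dual of an MV-algebra, the fibres of the map $k$ of \cite{GGM} form such a partition, so the theorem is a converse to the decomposition found there. For a class of spaces that includes the duals of all countable semisimple MV-algebras, the partition can be eliminated from the statement (Corollary~\ref{cor:nodes}).

The theorem has consequences for groups, commutative or not. A countable distributive lattice underlies an abelian $\ell$-group exactly when its dual omits $\NN$ and some $\ell$-group of automorphisms acts transitively on it (Theorem~\ref{thm:groups}). For chains this is the result of Mal'cev and Morel. We also show that an $\ell$-group of any cardinality is normal-valued exactly when its dual omits $\NN$ (Theorem~\ref{thm:normal}). The two results together settle Baer's question for countable $\ell$-groups: \emph{a countable $\ell$-group is lattice-isomorphic to an abelian $\ell$-group if, and only if, it is normal-valued} (Theorem~\ref{thm:baer}). The isomorphism can be chosen to match the convex $\ell$-subgroups and their cosets. For comparison, Wehrung's theorem provides an abelian $\ell$-group with the same lattice of convex $\ell$-subgroups, without relating the underlying lattices of the two groups.

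The proof measures a clopen set by counting its points in each orbit of the available isomorphisms. The central step is the Cutting Lemma~\ref{lem:cut}: an interval whose count is a sum $\alpha+\beta$ can be cut into a lower part with count $\alpha$ and an upper part with count $\beta$. This is where commutativity is obtained. The remaining steps adapt known ideas. The group is built in countably many finite stages, as in \cite{Weh19}. Its lattice operations come from a Euclidean algorithm modelled on the starring of edges in a regular fan, as in De Concini and Procesi \cite{DP} and in the theory of ultrasimplicial groups \cite{Marra}. The final back-and-forth argument is in the style of Vaught's measures on Boolean algebras; see \cite{Dob}. Forbidden configurations in Priestley spaces are studied in general in \cite{BPS}.

We do not solve the problem for uncountable algebras. Our criterion fails in cardinality $\aleph_1$ (Example~\ref{exa:aleph}). In the countable case some second-order quantifier is unavoidable: unlike Wehrung's first-order criterion for spectra, any correct criterion defines a complete analytic set (Proposition~\ref{prop:analytic}).

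\vspace{3mm}

{\bf Outline of the paper.}
Section~\ref{sec:prelim} fixes notation and introduces chain partitions. Section~\ref{sec:N} draws the consequences of omitting $\NN$, and Section~\ref{sec:lgroup} examines both conditions in the dual space of an $\ell$-group. The Cutting Lemma is proved in Section~\ref{sec:d} and the group is constructed in Section~\ref{sec:mu}. Section~\ref{sec:main} contains the characterization for MV-algebras, and Section~\ref{sec:groups} its applications to groups. Section~\ref{sec:limits} shows the limits of these results, and Section~\ref{sec:further} lists some questions.

\section{Priestley duality and chain partitions}\label{sec:prelim}

We refer to \cite{DaPr} for Priestley duality and to \cite{Dar} for $\ell$-groups. Lattices are non-empty but need not be bounded, and `countable' includes `finite'.

For a distributive lattice $D$, let $X(D)$ be the set of prime ideals of $D$, ordered by inclusion. The topology is generated by the sets $\hat a:=\{x\mid a\notin x\}$, for $a\in D$, and their complements. Each $\hat a$ is a downset, and the order is closed in $X(D)^2$. For $a\leq b$ we call $\hat b\setminus\hat a$ a \emph{piece}. It is compact, open and order-convex, and it is the Priestley dual of the interval $[a,b]$. The pieces form a basis closed under binary intersections, every finite set lies in a piece, and a piece of a piece is a piece. The congruences of $D$ correspond bijectively to the open subsets $U$ of $X(D)$: the elements $a$ and $b$ are congruent when $\hat a\sd\hat b\subseteq U$, that is, when $\hat a$ and $\hat b$ agree on the closed set $X(D)\setminus U$.

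If $D$ is bounded, then $X=X(D)$ is a Priestley space, and we identify $D$ with the lattice of its clopen downsets. In this case $X$ is second countable exactly when $D$ is countable. We use two standard facts. First, if $C,C'\subseteq X$ are closed and no point of $C'$ lies below a point of $C$, then some clopen downset contains $C$ and misses $C'$. Second, every clopen downset of a closed subspace is the trace of a clopen downset of $X$.

A \emph{tiling} of $X$ is a sequence $(K_1,\dots,K_n)$ of \emph{tiles} $K_i=a_i\setminus a_{i-1}$, where $\emptyset=a_0\subseteq\dots\subseteq a_n=X$ are clopen downsets. Tiles may be empty. \emph{Cutting} along a clopen downset $a$ replaces each $K_i$ by the pair $K_i\cap a$, $K_i\setminus a$. By repeated cutting, a tiling can be refined so that finitely many given clopen sets become unions of tiles.

An \emph{isomorphism} between pieces is an order-isomorphism that is also a homeomorphism.

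\begin{dfn}\label{dfn:partition}
A \emph{chain partition} of a Priestley space $X$ is a partition whose blocks are chains. A \emph{translation} is an isomorphism between two pieces that keeps every point in its block. The partition is \emph{transitive} if every clopen upset is mapped onto a clopen downset by some translation, and every clopen downset is mapped onto a clopen upset by some translation.
\end{dfn}

Inverses, composites and restrictions to pieces of translations are translations. Hence $X$ splits into \emph{orbits}, where two points are in the same orbit if some translation maps one to the other. The orbits form a chain partition with the same translations as the given one.

\begin{notation}
Whenever a chain partition is given, we assume that its blocks are the orbits. A set is \emph{invariant} if it is a union of orbits. The \emph{saturation} of a set is the union of the orbits that meet it. The saturation of an open set is open. The closure of an invariant set is invariant, and so is its set of accumulation points. We will constantly use the fact that the traces of two downsets on an orbit are \emph{nested}: one contains the other.
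\end{notation}

If the partition is transitive, then every piece $b\setminus a$ can be translated onto a clopen downset of $X$, because it is a clopen downset of $X\setminus a$. Dually, it can be translated onto a clopen upset. More is true.

\begin{lem}[Sliding Lemma]\label{lem:slide}
Let $X$ have a transitive chain partition, and let $J$ be a piece. Every clopen upset $V$ of $J$ is mapped onto a clopen downset of $J$ by a translation $\tau$ such that $\tau x\leq x$ for all $x\in V$. The order-dual statement also holds.
\end{lem}
\begin{proof}
After a translation we may assume that $J$ is a downset of $X$. Let $\sigma$ be a translation of $V$ onto a clopen downset $b$ of $X$. Since $x$ and $\sigma x$ are comparable, we can define $\tau x:=\min\{x,\sigma x\}$. This is an order-preserving map $V\to b\cap J$ that keeps points in their orbits. It is continuous, because the closed sets $\{x\mid \sigma x\leq x\}$ and $\{x\mid x\leq\sigma x\}$ cover $V$.

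If $\tau x\leq\tau y$, then $\tau x\leq y$ and $\tau x\leq\sigma y$. As $\tau x$ is either $x$ or $\sigma x$, we get $x\leq y$. For surjectivity, let $z\in b\cap J$ and $y:=\sigma^{-1}z$. If $z\leq y$, then $\tau y=z$. Otherwise $y<z$, so $z\in V$ and $\sigma z\geq\sigma y=z$, whence $\tau z=z$. Thus $\tau$ is an order-isomorphism, and it is a homeomorphism by compactness.
\end{proof}

In particular, the traces of the orbits on a piece $J$ form a transitive chain partition of $J$. The same holds for a closed invariant subspace, by restricting translations. In both cases the orbits of the subspace are the traces of the orbits of $X$.

\section{Dual spaces that omit $\NN$}\label{sec:N}

A poset is \emph{$\NN$-free} if it has no four points such that $y'<y>x<x'$ and the other three pairs are incomparable. The configuration is drawn below; note that it is self-dual.

\begin{center}
\begin{tikzpicture}
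\draw[thick] (0,0)--(0,1.1)--(1.3,0)--(1.3,1.1);
\foreach \p in {(0,0),(0,1.1),(1.3,0),(1.3,1.1)} \filldraw \p circle (2pt);
\node[left] at (0,0) {$y'$};
\node[left] at (0,1.1) {$y$};
\node[right] at (1.3,0) {$x$};
\node[right] at (1.3,1.1) {$x'$};
\end{tikzpicture}
\end{center}

Throughout this section, $X$ is an $\NN$-free Priestley space with a transitive chain partition. Two subsets are \emph{incomparable} if no point of one is comparable with a point of the other. They are \emph{orthogonal} if no orbit meets both. Incomparable sets are orthogonal; in particular, $a\setminus b$ and $b\setminus a$ are orthogonal for any downsets $a,b$. For adjacent pieces the converse holds.

\begin{lem}\label{lem:adjacent}
Let $K$ be a clopen downset of a piece $J$, and let $K':=J\setminus K$. If $K$ and $K'$ are orthogonal, then they are incomparable.
\end{lem}
\begin{proof}
Otherwise there are $x\in K$ and $y\in K'$ with $x<y$. By Lemma~\ref{lem:slide}, translate $K'$ downwards onto a downset of $J$, and $K$ upwards onto an upset of $J$. By orthogonality, the first image lies in $K'$ and the second in $K$. Let $y'\leq y$ and $x'\geq x$ be the images of $y$ and $x$.

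Every point of $J$ below $y'$ is in $K'$, every point of $J$ above $x'$ is in $K$, and no point of $K'$ is below a point of $K$. Hence $\{x,y'\}$, $\{x',y'\}$ and $\{x',y\}$ are incomparable pairs. It follows that $y'\neq y$ and $x'\neq x$, and we have found a copy of $\NN$.
\end{proof}

\begin{prop}\label{prop:downset}
Let $(K_1,\dots,K_n)$ be a tiling of $X$, and let $I\subseteq\{1,\dots,n\}$. Suppose that $K_i$ and $K_j$ are orthogonal whenever $i<j$, $i\notin I$ and $j\in I$. Then $\bigcup_{i\in I}K_i$ is a downset.
\end{prop}
\begin{proof}
We use induction on the number of such pairs $(i,j)$. If there is none, then $I$ is an initial segment. Otherwise there is one with $j=i+1$. By Lemma~\ref{lem:adjacent}, $K_i$ and $K_{i+1}$ are incomparable. Interchanging them therefore gives another tiling, which has one such pair fewer.
\end{proof}

\begin{cor}\label{cor:incomparable}
Disjoint closed invariant subsets of $X$ are incomparable.
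\end{cor}
\begin{proof}
Let $C,C'$ be such sets. The subspace $C\cup C'$ satisfies the hypotheses of this section, and in it $C$ and $C'$ are clopen and orthogonal. Tile it so that $C$ is a union of tiles. By Proposition~\ref{prop:downset}, both $C$ and $C'$ are downsets of $C\cup C'$.
\end{proof}

We will need two separation properties.

\begin{lem}\label{lem:separation}
Let $E$ and $F$ be closed invariant subsets of $X$.
\begin{enumerate}
\item If no orbit in $E\cap F$ is a singleton, then there is a clopen downset that meets every orbit in $E$ and contains no orbit in $F$.
\item If $E\cap F=\emptyset$, then there is a clopen downset that misses every orbit whose closure meets $E$, and contains every orbit whose closure meets $F$.
\end{enumerate}
\end{lem}
\begin{proof}
For item 1, let $O\subseteq E$ and $P\subseteq F$ be orbits. Suppose that every point of $P$ is below every point of $O$. The same is then true of the closures $\overline P$ and $\overline O$. By Corollary~\ref{cor:incomparable} these closures meet, and any orbit in their intersection is a singleton, contrary to the hypothesis. So there is a clopen downset $w_{O,P}$ that meets $O$ and does not contain $P$.

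Fix $O$. The saturations of the sets $X\setminus w_{O,P}$ form an open cover of $F$. Hence some finite intersection $w_O$ of the sets $w_{O,P}$ contains no orbit in $F$, and by nestedness $w_O$ still meets $O$. The saturations of the sets $w_O$ form an open cover of $E$. Hence some finite union of these sets meets every orbit in $E$, and by nestedness it contains no orbit in $F$.

For item 2, observe first that $E$ and $F$ have disjoint open invariant neighbourhoods. Indeed, Corollary~\ref{cor:incomparable} gives clopen downsets $a\supseteq E$ missing $F$ and $b\supseteq F$ missing $E$, and we take the saturations of $a\setminus b$ and $b\setminus a$. So there is an open invariant $U\supseteq E$ with $\overline U\cap F=\emptyset$. The same observation, applied to $\overline U$ and $F$, gives an open invariant $V\supseteq F$ with $\overline U\cap\overline V=\emptyset$. An orbit whose closure meets $E$ lies in $U$, and an orbit whose closure meets $F$ lies in $V$. By Corollary~\ref{cor:incomparable}, some clopen downset contains $\overline V$ and misses $\overline U$.
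\end{proof}

\section{The dual space of a lattice-ordered group}\label{sec:lgroup}

In this section, groups need not be abelian or countable. An \emph{$\ell$-group of automorphisms} of a lattice $D$ is a group of automorphisms that is closed under pointwise binary joins and meets. For example, every $\ell$-group acts on itself by left multiplication as a transitive $\ell$-group of automorphisms. An automorphism $g$ of a distributive lattice $D$ acts on $X(D)$, where it maps $\hat a$ onto $\hat{ga}$.

\begin{prop}\label{prop:action}
Let $G$ be a transitive $\ell$-group of automorphisms of a distributive lattice $D$. The $G$-orbits in $X(D)$ are chains. On every piece, their traces form a transitive chain partition, whose orbits are these traces.
\end{prop}
\begin{proof}
For $g\in G$ and $a,b\in D$ we have
\[
ga\wedge b\leq (g\vee1)a\wedge(g\vee1)b=(g\vee1)(a\wedge b)\leq gb\vee a.
\]
If a prime ideal $x$ were incomparable with $g^{-1}x$, there would be $a\in x$ with $ga\notin x$, and $b\notin x$ with $gb\in x$. Then $ga\wedge b\notin x$ and $gb\vee a\in x$, contradicting the inequality. So the $G$-orbits are chains.

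Given $a\leq c\leq b$, choose $g$ with $gc=a$. Replacing $g$ by $g\wedge1$, we may assume $gb\leq b$. Then $g$ maps $\hat b\setminus\hat c$ onto the clopen downset $\hat{gb}\setminus\hat a$ of $\hat b\setminus\hat a$. The other half of transitivity is dual. The last assertion holds because suitable restrictions of elements of $G$ are translations.
\end{proof}

The next lemma is due to Gehrke and van Gool \cite[Sec.~5]{GvG}. We include its short proof, since our lattices are unbounded.

\begin{lem}\label{lem:commute}
Let $\theta,\theta'$ be congruences of a distributive lattice $D$, with associated closed sets $C,C'\subseteq X(D)$. Then $\theta$ and $\theta'$ commute if, and only if, the following holds.
\begin{enumerate}
\item[\textup{(I)}] Between any two comparable points $x\in C$ and $y\in C'$ there is a point of $C\cap C'$ \textup(possibly $x$ or $y$\textup).
\end{enumerate}
If \textup{(I)} fails for $x$ and $y$, then some piece contains $x$ and $y$ and misses $C\cap C'$.
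\end{lem}
\begin{proof}
The points between $x$ and $y$ are exactly the points common to all pieces that contain $x$ and $y$. So the last assertion follows by compactness.

Suppose that $\theta$ and $\theta'$ commute and that (I) fails, say with $x\leq y$. Let $\hat b\setminus\hat a$ be a piece as above. Then $(a,b)\in\theta\vee\theta'$, so $a\mathrel\theta c\mathrel{\theta'}b$ for some $c$. This gives $x\notin\hat c$ and $y\in\hat c$, which is impossible.

Conversely, assume (I) and let $a\mathrel\theta c\mathrel{\theta'}b$. Passing to an interval that contains $a,b,c$, we may assume that $D$ is bounded. The sets $\hat a$ and $\hat b$ agree on $C\cap C'$. Hence $(\hat a\cap C')\cup(\hat b\cap C)$ is clopen in $C\cup C'$, and by (I) it is a downset there. It is thus the trace of some $\hat{c'}$, and $a\mathrel{\theta'}c'\mathrel\theta b$. By symmetry, $\theta$ and $\theta'$ commute.
\end{proof}

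An $\ell$-group is \emph{normal-valued} if each value (a convex $\ell$-subgroup maximal with respect to omitting some element) is normal in the convex $\ell$-subgroup that covers it. We use Wolfenstein's theorem \cite{Wol}, \cite[Sec.~41]{Dar}: the normal-valued $\ell$-groups form a variety, and an $\ell$-group is normal-valued if, and only if, $AB=BA$ for all its convex $\ell$-subgroups $A$ and $B$. In particular, abelian $\ell$-groups are normal-valued.

\begin{thm}\label{thm:normal}
An $\ell$-group $G$ is normal-valued if, and only if, $X(G)$ is $\NN$-free.
\end{thm}
\begin{proof}
The lattice congruences of $G$ that are invariant under left multiplication are the partitions into left cosets of convex $\ell$-subgroups. Those given by $A$ and $B$ commute exactly when $AB=BA$. They correspond to the closed $G$-invariant subsets of $X(G)$. By Lemma~\ref{lem:commute}, therefore, $G$ is normal-valued exactly when (I) holds for all closed $G$-invariant sets $C,C'$.

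Suppose that $X(G)$ is $\NN$-free. If (I) failed, then on some piece $C$ and $C'$ would have disjoint traces containing comparable points. This contradicts Proposition~\ref{prop:action} and Corollary~\ref{cor:incomparable}.

Conversely, assume (I). Write $C_x$ for the closure of the orbit $Gx$; it is a closed invariant chain. We \emph{claim} that for $z,z'\in C_x$, either $z\in C_{z'}$ or $z'\in C_z$. If not, take a piece containing $z$ that misses $C_{z'}$, and a piece containing $z'$ that misses $C_z$. Left multiplications carry them to pieces $\hat a\setminus\hat e$ and $\hat b\setminus\hat e$, where $e$ is the identity of $G$. The first meets $C_z$ but not $C_{z'}$, and the second meets $C_{z'}$ but not $C_z$. This is impossible, since their traces on the chain $C_x$ are nested.

Now suppose that $y'<y>x<x'$ is a copy of $\NN$. By (I), there is a point of $C_{y'}\cap C_y$ between $y'$ and $y$, and a point of $C_x\cap C_y$ between $x$ and $y$. By the claim, one of these two points, say $z$, lies in $C_x\cap C_{y'}$. It is above one of the incomparable points $x,y'$ and comparable with the other. Hence $x,y'\leq z\leq y$.

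By (I) again, take $z'\in C_x\cap C_{x'}$ with $x\leq z'\leq x'$. If $z\in C_{z'}$, then $z$ is comparable with $x'$, so $y'\leq x'$ or $x'\leq y$. If $z'\in C_z$, then $z'$ is comparable with $y'$, so $y'\leq x'$ or $x\leq y'$. Each of these is false, which contradicts the claim.
\end{proof}

\section{Counting along orbits: the map $d$}\label{sec:d}

In this section and the next, $X$ is again an $\NN$-free Priestley space with a transitive chain partition.

\begin{notation}
Let $\Omega$ be the set of orbits. For a clopen set $S$, define $d(S)\colon\Omega\to\N\cup\{\infty\}$ by
\[
d(S)(O):=|S\cap O|,
\]
where every infinite set has size $\infty$. Such functions are added and compared pointwise. Put
\[
M:=\{d(K)\mid K\text{ is a piece}\}.
\]
The \emph{support} $\supp\alpha\subseteq X$ of a function $\alpha$ is the union of the orbits on which $\alpha$ is non-zero.
\end{notation}

The map $d$ is additive on disjoint unions, is invariant under translations, and vanishes only on $\emptyset$. The support of $d(S)$ is the saturation of $S$. By nestedness, $d(a\cap b)=\min\{d(a),d(b)\}$ when $a$ and $b$ are both clopen downsets or both clopen upsets.

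\begin{lem}\label{lem:truncate}
Let $J$ be a piece, and let $\alpha\in M$ satisfy $\alpha\leq d(J)$. Then $\alpha$ is the value of $d$ on some clopen downset of $J$, and also on some clopen upset of $J$.
\end{lem}
\begin{proof}
Let $\alpha=d(K)$. Translate $J$ and $K$ onto clopen downsets of $X$, intersect the two images, and translate the intersection back into $J$. The second assertion is dual.
\end{proof}

Because the value $\infty$ cannot be cancelled, this lemma gives little control over the complementary part of $J$. The following result controls both parts at once.

\begin{lem}[Cutting Lemma]\label{lem:cut}
Let $J$ be a piece, and let $\alpha,\beta\in M$.
\begin{enumerate}
\item If $\alpha+\beta\leq d(J)$, then $\alpha+\beta\in M$.
\item If $\alpha+\beta=d(J)$, then $J$ has a clopen downset $z$ with $d(z)=\alpha$ and $d(J\setminus z)=\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
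By Lemmas~\ref{lem:slide} and~\ref{lem:truncate} we may assume $J=X$. For an infinite orbit $O$, let $O'$ be its set of accumulation points. This set is non-empty and invariant, and a clopen set has infinite intersection with $O$ exactly when it meets $O'$.

Assume $\alpha+\beta\leq d(X)$. We first find a clopen downset $s$ such that
\begin{equation}\label{eq:s}
d(s)=\alpha\quad\text{and}\quad d(X\setminus s)\geq\beta.
\end{equation}
By Lemma~\ref{lem:truncate}, choose clopen downsets $p$ and $q$ with $d(p)=\alpha$ and $d(X\setminus q)=\beta$. On a finite orbit $O$, counting gives $p\cap O\subseteq q\cap O$. Let $E$ be the union of the orbits that miss $q$, and let $F$ be the union of the orbits contained in $p$. These sets are closed and invariant, and $E\cap F$ contains no finite orbit. Let $w$ be the clopen downset given by Lemma~\ref{lem:separation}.1. Then $q\cup w$ meets every orbit, and $p\cap w$ contains no orbit. Put
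\[
s:=p\cap(q\cup w)\ \subseteq\ q\cup(p\cap w).
\]
On a finite orbit, $s$ agrees with $p$, so \eqref{eq:s} holds there. Let $O$ be infinite. Since $O'$ contains an orbit, both $q\cup w$ and $X\setminus(p\cap w)$ meet $O'$, and so both have infinite intersection with $O$. By nestedness,
\[
|s\cap O|=\min\{\alpha(O),\infty\}\quad\text{and}\quad |O\setminus s|\geq\min\{\beta(O),\infty\}.
\]
This proves \eqref{eq:s}. By Lemma~\ref{lem:truncate}, the piece $X\setminus s$ has a clopen downset $r$ with $d(r)=\beta$. Then $s\cup r$ is a clopen downset and $d(s\cup r)=\alpha+\beta$, which proves item 1.

Now assume $\alpha+\beta=d(X)$. The order-dual of \eqref{eq:s} provides a clopen downset $t$ with
\[
d(X\setminus t)=\beta\quad\text{and}\quad d(t)\geq\alpha.
\]
The sets $E_0:=X\setminus\supp\alpha$ and $F_0:=X\setminus\supp\beta$ are closed, invariant and disjoint. Let $w_0$ be the clopen downset that Lemma~\ref{lem:separation}.2 gives for them, and put
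\[
z:=(s\cap t)\cup\bigl(w_0\cap(s\cup t)\bigr).
\]
We check that $|z\cap O|=\alpha(O)$ and $|O\setminus z|=\beta(O)$ for each orbit $O$.
\begin{itemize}
\item If $\alpha(O)$ and $\beta(O)$ are finite, then $s$ and $t$ agree on $O$, and $z$ agrees with both.
\item If $\alpha(O)$ and $\beta(O)$ are infinite, then $s\cap t\cap O$ and $O\setminus(s\cup t)$ are infinite by nestedness. Hence so are $z\cap O$ and $O\setminus z$.
\item If only $\alpha(O)$ is finite, then $s$ misses the invariant set $O'$, so $O'\subseteq E_0$. Hence $w_0$ misses $O$, and $z\cap O=s\cap t\cap O$. This set is $s\cap O$, because $s\cap O$ is finite and $|t\cap O|\geq|s\cap O|$. Its complement in $O$ is infinite.
\item If only $\beta(O)$ is finite, then dually $O'\subseteq F_0$. Hence $O\subseteq w_0$, and $z\cap O=(s\cup t)\cap O=t\cap O$.\qedhere
\end{itemize}
\end{proof}

Induction on $n$ now gives:

\begin{cor}\label{cor:cut}
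Let $\alpha_1,\dots,\alpha_n\in M$ have sum $\alpha\leq d(X)$. Then $\alpha\in M$, and every piece $J$ with $d(J)=\alpha$ has a tiling $(T_1,\dots,T_n)$ with $d(T_i)=\alpha_i$ for all $i$.\qed
\end{cor}

\section{Constructing the group: the map $\mu$}\label{sec:mu}

We now lift the counting functions to an abelian $\ell$-group, which will be a direct limit of groups $\Z^V$ with $V$ finite.

A \emph{stage} is a finite family $(K_v)_{v\in V}$ of non-empty pieces. We identify $V$ with the standard basis of $\Z^V$. Let $\mu\colon\N^V\to(\N\cup\{\infty\})^\Omega$ be the monoid homomorphism with $\mu(v)=d(K_v)$. A \emph{step} from a stage $V$ to a stage $V'$ is a group homomorphism $\Z^V\to\Z^{V'}$ that maps $\N^V$ into $\N^{V'}$ and commutes with $\mu$. Composites of steps are steps.

As an example, choose a tiling of some $K_v$, replace $v$ by one new index for each non-empty tile, and send $v$ to the sum of the new indices. We call this step \emph{subdividing} $v$.

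\begin{lem}\label{lem:steps}
Let $V$ be a stage. Each of the following can be achieved by a step from $V$.
\begin{enumerate}
\item Given $t\in\Z^V$: the image of $t$ is $p-q$, where $p,q\geq0$ and $\mu(p),\mu(q)$ have disjoint supports.
\item Given $h\in\N^V$ and $\alpha,\beta\in M$ with $\mu(h)=\alpha+\beta\leq d(X)$: the image of $h$ is $h'+h''$, where $h',h''\geq0$, $\mu(h')=\alpha$ and $\mu(h'')=\beta$.
\item Given $g,h\in\N^V$ with $\supp\mu(g)\subseteq\supp\mu(h)$: the image of $g$ is below a multiple of the image of $h$.
\end{enumerate}
\end{lem}
\begin{proof}
For item 1, call $(v,w)$ a \emph{conflict} if $t_v>0>t_w$ and the pieces $K_v,K_w$ are not orthogonal. Its \emph{weight} is $t_v-t_w$. If there is no conflict, the positive and negative parts of $t$ are as required.

Otherwise, let $(v,w)$ be a conflict of maximal weight $m$. Translate $K_v$ and $K_w$ onto clopen downsets $a$ and $b$. Replace $v,w$ by indices $v',w',c$, carrying the pieces $a\setminus b$, $b\setminus a$, $a\cap b$. Send $v$ to $v'+c$ and $w$ to $w'+c$, and discard any index whose piece is empty. This is a step. In the image of $t$, the coefficients of $v',w',c$ are $t_v$, $t_w$, $t_v+t_w$.

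The pieces of $v'$ and $w'$ are orthogonal. So the new conflicts that do not involve $c$ correspond injectively to old conflicts other than $(v,w)$, with the same weights. Consider a new conflict $(c,r)$. Let $r_0$ be the old index from which $r$ comes, so that $r_0=w$ if $r=w'$, and $r_0=r$ otherwise. Since $a\cap b\subseteq a$, the pair $(v,r_0)$ was a conflict. Hence $(c,r)$ has weight
\[
t_v+t_w-t_{r_0}<t_v-t_{r_0}\leq m.
\]
Symmetrically, every new conflict $(r,c)$ has weight less than $m$. Thus there are fewer conflicts of weight $m$ than before, and none of greater weight. After finitely many such steps, no conflict remains.

For item 2, write $h=v_1+\dots+v_n$, with repetitions allowed. By Corollary~\ref{cor:cut}, there is a piece $J$ with a tiling $(T_1,\dots,T_n)$ such that $d(T_j)=d(K_{v_j})$. By the Cutting Lemma, $J$ has a clopen downset $z$ with $d(z)=\alpha$ and $d(J\setminus z)=\beta$. By the same lemma, each $K_{v_j}$ has a clopen downset $z_j$ with
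\[
d(z_j)=d(T_j\cap z)\quad\text{and}\quad d(K_{v_j}\setminus z_j)=d(T_j\setminus z).
\]
Subdivide each $v$ so that all the $z_j$ with $v_j=v$ become unions of tiles. The image of $v_j$ is then $h_j'+h_j''$, where $h'_j$ is the sum of the indices of the tiles in $z_j$. Take $h':=\sum_j h'_j$ and $h'':=\sum_j h''_j$.

For item 3, let $W$ be the set of indices that occur in $h$, and let $R$ be the set of indices that occur in $g$ but not in $h$. For $v\in R$, every point of $K_v$ can be translated into some $K_w$ with $w\in W$. By compactness, $K_v$ has a tiling each of whose tiles can be translated into such a $K_w$. Fix these tilings and translations. Subdivide each $w\in W$ so that all the translated tiles assigned to $K_w$ become unions of new tiles. Delete the indices in $R$. Send $v\in R$ to the sum, over the tiles of $K_v$, of the indices of the new tiles that make up their translates. This defines a step, after which every index occurring in the image of $g$ occurs in the image of $h$.
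\end{proof}

\begin{prop}\label{prop:group}
Suppose that $X$ is second countable. There are a countable abelian $\ell$-group $H$ with a strong unit $u$, and a monoid homomorphism $\mu\colon H^+\to(\N\cup\{\infty\})^\Omega$, such that the following hold for all $g,h\in H^+$.
\begin{enumerate}
\item $\mu(u)=d(X)$; each $\mu(h)$ is a finite sum of members of $M$; and $\mu(h)=0$ only if $h=0$.
\item $g\wedge h=0$ if, and only if, $\mu(g)$ and $\mu(h)$ have disjoint supports.
\item If $h\leq u$ and $\mu(h)=\alpha+\beta$ with $\alpha,\beta\in M$, then $h=h'+h''$ for some $h',h''\in H^+$ with $\mu(h')=\alpha$ and $\mu(h'')=\beta$.
\item $\supp\mu(g)\subseteq\supp\mu(h)$ if, and only if, $g\leq nh$ for some $n\in\N$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $X\neq\emptyset$. Start from the stage with a single index $u$ and $K_u=X$. Since $M$ is countable, each stage poses countably many tasks of the three kinds in Lemma~\ref{lem:steps}. The hypothesis of a task is preserved by steps, and so is its conclusion. By dovetailing, we obtain a sequence of stages $V_0,V_1,\dots$, linked by steps, in which every task is eventually carried out.

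Let $H$ be the direct limit of the groups $\Z^{V_n}$, and let $H^+$ be the union of the images of the $\N^{V_n}$. The maps $\mu$ induce a homomorphism on $H^+$ that satisfies item 1. In particular, $H^+\cap-H^+=\{0\}$. Items 3 and 4 hold by construction, the backward implication in item 4 being obvious. Item 4 shows that $u$ is a strong unit.

Every $t\in H$ is of the form $p-q$, where $p,q\in H^+$ and $\mu(p),\mu(q)$ have disjoint supports. We show that for any such expression, $p$ is the supremum of $t$ and $0$. It is an upper bound. If $r\geq t,0$, then at some stage $p,q,r$ are represented by non-negative vectors with $p\leq r+q$. No index occurs in both $p$ and $q$, so $p\leq r$. Hence $H$ is an $\ell$-group, with $t\vee0=p$ and $(-t)\vee0=q$. Item 2 follows by taking $t=g-h$, since $g\wedge h=0$ means that $(g-h)\vee0=g$.
\end{proof}

\section{The dual spaces of countable MV-algebras}\label{sec:main}

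We can now build the lattice isomorphism. It also identifies the congruences of the resulting algebra, which will be needed in Section~\ref{sec:groups}.

\begin{thm}\label{thm:represent}
Let $X$ be a second countable, $\NN$-free Priestley space with a transitive chain partition. There are a countable abelian $\ell$-group $H$ with a strong unit $u$, and an isomorphism $\lambda$ from the lattice of clopen downsets of $X$ onto $[0,u]$. Moreover, there is an order-isomorphism $U\mapsto I_U$ from the open invariant subsets of $X$ onto the $\ell$-ideals of $H$ such that, for all clopen downsets $a,b$,
\begin{equation}\label{eq:ideals}
\lambda(a)-\lambda(b)\in I_U\iff a\sd b\subseteq U.
\end{equation}
\end{thm}
\begin{proof}
Take $H$, $u$ and $\mu$ from Proposition~\ref{prop:group}. A \emph{measured tiling} is a tiling $(K_1,\dots,K_n)$ of $X$, together with \emph{lengths} $h_1,\dots,h_n\in H^+$ such that $\sum_i h_i=u$ and $\mu(h_i)=d(K_i)$ for all $i$. We refine measured tilings in two ways.

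\emph{Forth.} Given a clopen downset $a$, cut the tiling along $a$. By Proposition~\ref{prop:group}.3, each $h_i$ splits into lengths for $K_i\cap a$ and $K_i\setminus a$.

\emph{Back.} Given $b\in[0,u]$, put $b_i:=h_1+\dots+h_i$, with $b_0=0$, and
\[
h'_i:=(b\wedge b_i)-(b\wedge b_{i-1}),\qquad h''_i:=(b\vee b_i)-(b\vee b_{i-1}).
\]
These elements are in $H^+$, and they satisfy $h_i=h'_i+h''_i$ and $\sum_i h'_i=b$. By Corollary~\ref{cor:cut}, $\mu(h'_i)$ and $\mu(h''_i)$ belong to $M$. The Cutting Lemma therefore splits $K_i$ into a lower tile $K'_i$ and an upper tile $K''_i$, to which we can give the lengths $h'_i$ and $h''_i$. For $i<j$ we have
\[
h''_i\leq(b_i-b)\vee0\quad\text{and}\quad h'_j\leq(b-b_i)\vee0,
\]
so $h''_i\wedge h'_j=0$. By Proposition~\ref{prop:group}.2, $K''_i$ and $K'_j$ are orthogonal. By Proposition~\ref{prop:downset}, $\bigcup_iK'_i$ is a clopen downset, and the lengths of its tiles add up to $b$.

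Start with the single tile $X$, of length $u$. Apply these refinements successively, once for each of the countably many $a$ and $b$. Every clopen set $S$ is eventually a union of tiles. Let $\lambda(S)$ be the sum of the lengths of these tiles. This does not depend on the tiling chosen in the sequence, since empty tiles have length $0$. The map $\lambda$ is additive on disjoint unions, and $\mu(\lambda(S))=d(S)$.

Let $a,b$ be clopen downsets. Since $a\setminus b$ and $b\setminus a$ are orthogonal, we have $\lambda(a\setminus b)\wedge\lambda(b\setminus a)=0$. Adding $\lambda(a\cap b)$ gives $\lambda(a)\wedge\lambda(b)=\lambda(a\cap b)$, and then $\lambda(a)\vee\lambda(b)=\lambda(a\cup b)$ by additivity. Consequently,
\begin{equation}\label{eq:distance}
\mu\bigl(|\lambda(a)-\lambda(b)|\bigr)=d(a\sd b).
\end{equation}
So $\lambda$ is a lattice embedding of the clopen downsets into $[0,u]$. It is onto, by the back steps.

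For an open invariant set $U$, put $I_U:=\{h\in H\mid\supp\mu(|h|)\subseteq U\}$. This is an $\ell$-ideal, and \eqref{eq:ideals} follows from \eqref{eq:distance}. In turn, \eqref{eq:ideals} shows that $U\mapsto I_U$ is an order-embedding.

Finally, given an $\ell$-ideal $I$, let $U$ be the union of the open sets $\supp\mu(h)$ for $h\in I^+$. Then $I\subseteq I_U$. If $g\in I_U^+$, then $\supp\mu(g)$ is the saturation of a compact subset of $U$. It is therefore contained in $\supp\mu(h)$ for a single $h\in I^+$. By Proposition~\ref{prop:group}.4, $g\in I$. Thus $I=I_U$.
\end{proof}

\begin{thm}[Characterization of the dual spaces]\label{thm:main}
A second countable Priestley space is dual to the underlying lattice of an MV-algebra if, and only if, it is $\NN$-free and has a transitive chain partition. The two conditions are necessary for all Priestley spaces.
\end{thm}
\begin{proof}
The interval $[0,u]$ of an abelian $\ell$-group is an MV-algebra under $a\oplus b=(a+b)\wedge u$ and $\neg a=u-a$. So the conditions are sufficient, by Theorem~\ref{thm:represent}. Conversely, every MV-algebra is such an interval in an abelian $\ell$-group $H$ \cite{Mun86}. Its dual is then a piece of $X(H)$, and Theorem~\ref{thm:normal} and Proposition~\ref{prop:action} apply.
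\end{proof}

\begin{rem}
Neither condition can be omitted. The dual of the chain $\omega+1$ is $\NN$-free, but it has no transitive chain partition, because no final interval of $\omega+1$ has exactly two elements. On the other hand, let $G$ be a countable $\ell$-group that is not normal-valued. By Theorem~\ref{thm:normal} and Proposition~\ref{prop:action}, some piece of $X(G)$ contains $\NN$ and has a transitive chain partition.\qed
\end{rem}

\begin{rem}
The map $k$ of \cite[Sec.~7]{GGM} sends a point $x$ of the dual of $[0,u]\subseteq H$ to the trace on $[0,u]$ of the stabilizer of $x$ in $H$. It is therefore constant on $H$-orbits. Its fibres are chains, so they form a transitive chain partition.\qed
\end{rem}

In many spaces there is no need to look for a partition. The \emph{order components} of $X$ are the connected components of its comparability graph. Call a point a \emph{node} if it is comparable with every point of its order component.

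\begin{cor}\label{cor:nodes}
Let $X$ be a second countable Priestley space in which the nodes are dense. Then $X$ is the dual of an MV-algebra if, and only if, it is $\NN$-free, every clopen upset is mapped onto a clopen downset by an isomorphism $\tau$ with $\tau x\leq x$ for all $x$, and every clopen downset is mapped onto a clopen upset by an isomorphism $\sigma$ with $\sigma x\geq x$ for all $x$.
\end{cor}
\begin{proof}
Necessity follows from Theorem~\ref{thm:main} and the Sliding Lemma. For sufficiency, consider the isomorphisms between pieces that keep every point in its order component. They are closed under inverses and composites, so their orbits partition $X$. Each of them moves every node to a comparable point. As the nodes are dense and the order is closed, it moves every point to a comparable point. So the orbits form a chain partition, which is transitive by hypothesis.
\end{proof}

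The nodes are dense in the dual of every semisimple MV-algebra. Indeed, the points $x$ for which $k(x)$ is a maximal MV-ideal make up the duals of the simple quotients, and so they are dense. If $x'$ is in the order component of such an $x$, then $k(x')\leq k(x)$, and both points lie in the chain $k^{-1}({\uparrow}k(x'))$; see \cite[Secs.~7--8]{GGM}.

\section{The underlying lattices of countable $\ell$-groups}\label{sec:groups}

We deduce the unbounded case by placing the given lattice in the middle of a bounded one.

\begin{thm}\label{thm:groups}
A countable lattice $D$ underlies an abelian $\ell$-group if, and only if, $D$ is distributive, $X(D)$ is $\NN$-free, and $D$ has a transitive $\ell$-group $G$ of automorphisms. Given such a $G$ and any $e\in D$, the abelian $\ell$-group can be chosen so that its zero is $e$ and its congruences are exactly the $G$-invariant lattice congruences of $D$.
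\end{thm}
\begin{proof}
Necessity follows from Theorem~\ref{thm:normal}. For the converse, order $D':=\Z\times D$ lexicographically, with the first coordinate dominant, and call that coordinate the \emph{level}. Then $D'$ is a distributive lattice. The group $\Z\times G$ acts on it by $(n,g)(m,a):=(m+n,ga)$, as a transitive $\ell$-group of automorphisms.

As a poset, $X(D')$ is an ordinal sum indexed by $\Z$. Its $m$th summand is a copy $X_m$ of $X(D)$, followed by the point $\gamma_m:=\{(n,a)\mid n\leq m\}$. Since $\NN$ is not an ordinal sum of two non-empty posets, $X(D')$ is $\NN$-free.

Let $L$ be the interval from $(0,e)$ to $(2,e)$, and let $X$ be its dual piece. By Proposition~\ref{prop:action}, Theorem~\ref{thm:represent} applies and gives an isomorphism $\lambda\colon L\to[0,u]\subseteq H$. The set $F:=\{\gamma_0,\gamma_1\}$ is a closed orbit of $X$. Put $I:=I_{X\setminus F}$ and $c:=\lambda(1,e)$. By \eqref{eq:ideals}, two elements of $L$ have congruent images modulo $I$ exactly when they have the same level.

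In particular, every element of $I\cap[0,u]$ lies below every element of $[0,u]\setminus I$. It thus lies below both $c$ and $u-c$. Hence $I\cap[0,u]$ is closed under addition. By the Riesz decomposition property, every element of $H^+$ is a sum of elements of $[0,u]$, so $I\cap[0,u]=I^+$. It follows that $c+I\subseteq[0,u]$. Therefore $c+I$ is the image of the middle level, and
\[
a\longmapsto\lambda(1,a)-c
\]
is a lattice isomorphism from $D$ onto the abelian $\ell$-group $I$ that sends $e$ to $0$.

The $\ell$-ideals of $I$ are the $I_U$, for open invariant $U\subseteq X\setminus F$. The copy $X_1$ of $X(D)$ is open in $X$, and every orbit other than $F$ meets it in a $G$-orbit. So $U\mapsto U\cap X_1$ is a bijection from these sets $U$ onto the open $G$-invariant subsets of $X(D)$. The assertion about congruences now follows from \eqref{eq:ideals}.
\end{proof}

If $D$ is a chain, then so is $X(D)$, and the full automorphism group of $D$ is an $\ell$-group. Theorem~\ref{thm:groups} then says that every countable chain with a transitive automorphism group underlies an ordered abelian group, which is the result of Mal'cev and Morel.

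By Holland's theorem \cite{Hol}, the normal-valued $\ell$-groups form the largest proper variety of $\ell$-groups. This gives the equivalence of items 2 and 3 in the next statement.

\begin{thm}[Baer's question for countable $\ell$-groups]\label{thm:baer}
For a countable $\ell$-group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is isomorphic, as a lattice, to an abelian $\ell$-group $H$.
\item $G$ is normal-valued.
\item $G$ satisfies some identity that does not hold in all $\ell$-groups.
\end{enumerate}
In this case, $H$ and the isomorphism can be chosen so that the convex $\ell$-subgroups of $G$ correspond exactly to the $\ell$-ideals of $H$, and their left cosets to the cosets of those $\ell$-ideals.
\end{thm}
\begin{proof}
Item 1 implies that $X(G)$ is $\NN$-free, and hence implies item 2, by Theorem~\ref{thm:normal}. If item 2 holds, then $X(G)$ is $\NN$-free by the same theorem. Apply Theorem~\ref{thm:groups} to the action of $G$ on itself by left multiplication, taking for $e$ the identity element.
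\end{proof}

\begin{cor}
Every normal-valued $\ell$-group, of any cardinality, is elementarily equivalent as a lattice to an abelian $\ell$-group.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:baer} to a countable elementary substructure.
\end{proof}

\section{Limits of the characterization}\label{sec:limits}

The example of \cite{HMS} shows that countability is needed in Theorems~\ref{thm:groups} and~\ref{thm:baer}. For Theorem~\ref{thm:main} there is a much simpler example.

\begin{exa}\label{exa:aleph}
Let $L$ be the ordinal sum of $\omega_1+1$ copies of $\Q$, with a least and a greatest element adjoined. Every interval $[a,b]$ with $a<b$ is isomorphic either to $L$ or to $\Q\cap[0,1]$. Both types occur as initial intervals and as final intervals. So the chain $X(L)$ is $\NN$-free, and its partition into a single block is transitive. But $L$ contains a copy of $\omega_1$ and no copy of its reverse. It is therefore not self-dual, and it underlies no MV-algebra.\qed
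\end{exa}

Next we show that the existential quantifiers in Theorem~\ref{thm:main} cannot all be removed. The proof uses the familiar behaviour of lexicographic powers of $\Z$. We refer to \cite{Kec} for descriptive set theory, and to \cite{Ros} for condensations of chains.

\begin{prop}\label{prop:analytic}
In the space of lattices with universe $\N$, those that underlie an MV-algebra form a complete analytic set. In particular, they are not defined by any sentence of $\mathcal L_{\omega_1\omega}$.
\end{prop}
\begin{proof}
The set is clearly analytic. Given a linear order $K$ on $\N$, let $\Z^{(K)}$ be the group of finitely supported functions $K\to\Z$, ordered by the sign at the largest point of the support. Let $L_K$ be the interval from $(0,0)$ to $(\omega,0)$ in the lexicographic product $(\omega+1)\times\Z^{(K)}$. The assignment $K\mapsto L_K$ can be coded by a Borel map, and the orders $K$ that are not well-orders form a complete analytic set. So it suffices to show that $L_K$ underlies an MV-algebra exactly when $K$ is not a well-order.

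Suppose that $K$ is not a well-order, and let $W$ be its largest well-ordered initial segment. Then $\Z^{(K\setminus W)}$ is a countable dense chain without endpoints. Hence $\Z^{(K)}\cong\Q\times\Z^{(W)}$ as chains. Since $(\omega+1)\times\Q\cong\Q$, the chain $L_K$ is isomorphic to an interval of the ordered abelian group $\Z^{(K)}$. It therefore underlies an MV-algebra.

Suppose that $K$ is a well-order of type $\xi$. Iterate the condensation that identifies points at finite distance. By induction on $\eta\leq\xi$, the classes of $(\omega+1)\times\Z^{(\xi)}$ after $\eta$ iterations are the sets $\{n\}\times(g+\Z^{(\eta)})$. Condensation commutes with restriction to intervals. So after $\xi$ iterations, the initial interval of $L_K$ ending at $(1,0)$ has exactly two classes, whereas every final interval has one class or infinitely many. In an MV-algebra, however, $[0,a]$ is isomorphic to $[\neg a,1]$.
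\end{proof}

\section{Further research}\label{sec:further}

The uncountable case of the problem remains open. For prime spectra, one additional condition suffices in cardinality $\aleph_1$ \cite{PW}. We do not know whether Theorem~\ref{thm:main} has a comparable extension. By Example~\ref{exa:aleph}, any such extension must at least enforce self-duality.

Corollary~\ref{cor:nodes} replaces the chain partition by the requirement that the isomorphisms move points to comparable points. We have not settled whether this can be done without assuming that the nodes are dense. The difficulty is that a composite of such isomorphisms need not move points to comparable points.

Finally, Theorem~\ref{thm:baer} shows that all non-trivial proper varieties of $\ell$-groups have the same countable underlying lattices, while by \cite{HMS} they do not all have the same uncountable ones. It would be interesting to know which pairs of varieties can be distinguished by their underlying lattices, and in which cardinalities this first happens.

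\end{document}
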